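\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lgth}{\operatorname{lgth}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sArt}{\sigma_{\mathrm{Art}}}
\newcommand{\pexp}{p\text{-}\!\exp}
\newcommand{\ext}{\textstyle\bigwedge\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Zhang's bounds for the domino of a supersingular abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The differential leaving $H^2(A,W\mathcal O_A)$ in the slope spectral sequence of a supersingular abelian variety defines a \emph{domino}. Zhang bounded its $p$-exponent and its degree in terms of the $a$-number, settling a question of Grammatica--Skorobogatov--Yang on Brauer groups. We give a short proof of all of these bounds, in every characteristic. The domino is computed from the projection formula for Witt vectors, with no use of Ekedahl's theory or of the Nygaard filtration. The upper bounds on the exponent then come from one length count in the Dieudonn\'e module.
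\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. If $A/k$ is a supersingular abelian surface, then $H^2(A,W\mathcal O_A)$ is killed by $p$, and the differential
\[
  d\colon H^2(A,W\mathcal O_A)\longrightarrow H^2(A,W\Omega^1_A)
\]
has a kernel of length $1$ or $2$, the Artin invariant of $A$. In any dimension this differential defines a domino $U_A^{0,2}$ in the sense of Illusie--Raynaud \cite{IR83}. Its \emph{$p$-exponent}, which is also that of the Brauer group, can exceed one. Its \emph{degree} $\sArt(A)$ generalizes the Artin invariant. We recall the definitions in \S\ref{sec:recollections}.

Zhang's paper \cite{Zha26} develops a structure theory of dominoes and culminates in the following result \cite[Theorem~F]{Zha26}, which answers \cite[Question~5.3]{GSY25}. Our purpose is to give it a simpler proof.

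\begin{thmletter}[Zhang's bounds; Theorems~\ref{thm:e-lower}, \ref{thm:e-upper}, \ref{thm:s-lower} and~\ref{thm:s-upper}]\label{thm:A}
Let $A/k$ be a supersingular abelian variety of dimension $g\ge3$ with $a$-number $a$, and put $e=\pexp(U_A^{0,2})$. The prime $p$ is arbitrary.
\begin{enumerate}
\item We have $\lceil (g-1)/a\rceil\le e\le g-a+1$.
\item If $a=2$ then $e\le g-2$. The equality $e=g-1$ holds exactly when $a=1$.
\item We have $\sArt(A)\ge g(g-1)-\binom a2$.
\item If $A$ is principally polarized, then $\sArt(A)\le\lfloor e\,g(2g-1)/2\rfloor$. Hence the same holds with $e$ replaced by $g-a+1$, by $g-1$, or, when $a=2$, by $g-2$.
\end{enumerate}
\end{thmletter}

The bound $\sArt(A)\le(g-1)g(2g-1)/2$ in fact needs no polarization (Remark~\ref{rem:unpolarized}).

The first half of the proof (\S\ref{sec:domino}) turns the two invariants into lattice invariants. Put
\[
  M=H^1_{\mathrm{crys}}(A/W),\qquad N=\ext^2M=H^2_{\mathrm{crys}}(A/W),\qquad \Theta=p^{-1}\ext^2F,
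\]
and let $L$ be the largest submodule of $N$ with $\Theta L\subseteq L$.

\begin{thmletter}[The invariants of the domino; Theorem~\ref{thm:domino}]\label{thm:B}
The $p$-exponent of $U_A^{0,2}$ is that of $N/L$, and $\sArt(A)$ is the length of $N/L$.
\end{thmletter}

This statement is also Zhang's, and it accounts for most of the machinery in the original proof. We deduce it from the identity
\[
  Vm\cup m'=V(m\cup Fm')\qquad\text{for } m,m'\in H^1(A,W\mathcal O_A),
\]
together with the nilpotence of the Cartier operator on global forms.

The second half (\S\ref{sec:bounds}) is semilinear algebra. Give the monomial $T=p^uF^r$ the degree $2u+r$. Then $p^m\Theta^r$ is either $\ext^2T$ with $\deg T=m$, or $p\ext^2T$ with $\deg T=m-1$. The upper bounds on $e$ therefore reduce to estimating how far a monomial can move $M$, which is Lemma~\ref{lem:monomials}.

\medskip
\noindent\textbf{Relation to prior work.}
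In \cite[\S\S4--5]{Zha26}, Theorem~\ref{thm:B} is a consequence of a reconstruction theorem for Mazur--Ogus varieties that extends work of Nygaard \cite{Nyg81}. That route uses the diagonal $t$-structure, the decomposition and d\'evissage of Mazur--Ogus objects, and the formula for the Hodge--Witt filtration, all from \cite{Eke86}. It also uses Ekedahl's duality \cite{Eke84}, survival of the core \cite{IR83}, Mazur's theorem on the Hodge filtration, and Nygaard modifications and pairs. None of these is needed here. The relation in Lemma~\ref{lem:edge}(3) is the one behind the reconstructions of Nygaard and Zhang, and the equality $\ker\pi=L$ in Theorem~\ref{thm:domino} is a case of \cite[Theorem~III.4.5]{Eke86}. What is different is their derivation from the cup product. Grammatica--Skorobogatov--Yang had already avoided Ekedahl's theory for the Brauer group, by way of the Nygaard filtration \cite[\S1.3]{GSY25}.

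The filtration in Lemma~\ref{lem:monomials} comes from Li's superspecial envelope \cite{Li89}. It was used in \cite[Theorem~3.8]{GSY25} to bound the exponent of the Brauer group by $g-1$ for odd $p$, then in \cite[\S5.3]{Zha26}, and again by Yang \cite[\S5]{Yan26}, who also determines the isogeny type of the unipotent Brauer group when $a=1$. Part~(1) of the lemma and the strict growth of the layers are known from \cite{Li89,GSY25}; we prove both by one count. Part~(2) replaces Zhang's two endpoint criteria for exterior squares with a single estimate in $M$.

For Theorem~\ref{thm:A}(3) we use inclusion--exclusion, which removes the need to identify $\ker(dV)$ or to know the dimension of the domino. The rank argument for Theorem~\ref{thm:e-lower} and the discriminant argument for Theorem~\ref{thm:s-upper} are Zhang's, the second slightly shortened. We include them so that the proof is complete. We do not reprove the classification of dominoes or the general reconstruction theorem of \cite{Zha26}, and we assume no result of that paper.

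\medskip
\noindent\textbf{Notation and conventions.}
We write $W=W(k)$, $\sigma$ for its Frobenius, and $\lgth$ for length over $W$. Throughout, $A/k$ is a supersingular abelian variety of dimension $g\ge3$, and $M,N,\Theta,L$ are as above. For submodules $P,Q$ of $M[1/p]$, the span of the elements $x\wedge y$ with $x\in P$ and $y\in Q$ is denoted by $P\wedge Q$. For $P\subseteq M$ we have
\begin{equation}\label{eq:wedge}
  N/(P\wedge M)=\ext^2(M/P).
\end{equation}

\section{Recollections on de Rham--Witt cohomology}\label{sec:recollections}

This section lists the classical facts on which the proof of Theorem~\ref{thm:A} rests.

\subsection{The slope spectral sequence and its domino}\label{sec:drw}
Let $X/k$ be smooth and proper. The sheaves $W\Omega^i_X$ are $p$-torsion-free and carry operators $F,V$ with $FV=VF=p$ and $FdV=d$. On $W\mathcal O_X$ we have the projection formula $V(x)\,y=V(x\,Fy)$, and $W\mathcal O_X/VW\mathcal O_X=\mathcal O_X$. We use three results of Illusie \cite{Ill79}.

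\begin{enumerate}
\item[(I1)] There is a spectral sequence $E_1^{i,j}=H^j(X,W\Omega_X^i)\Rightarrow H^{i+j}_{\mathrm{crys}}(X/W)$, and $E_1^{i,j}[1/p]$ is the part of $H^{i+j}_{\mathrm{crys}}(X/W)[1/p]$ with slopes in $[i,i+1)$. The edge map
\[
  \pi\colon H^*_{\mathrm{crys}}(X/W)\longrightarrow H^*(X,W\mathcal O_X)
\]
is a homomorphism of $W$-algebras commuting with Frobenius \cite[II.1.4, II.3.2 and II.3.5]{Ill79}.

\item[(I2)] We have $H^j(X,W\mathcal O_X)=\varprojlim_nH^j(X,W_n\mathcal O_X)$, and this module is torsion-free for $j=1$ \cite[II.2.1 and II.2.19]{Ill79}.

\item[(I3)] Let $B_n\Omega^i_X\subseteq Z_n\Omega^i_X\subseteq\Omega^i_X$ be the iterated boundaries and cycles. There are exact sequences
\begin{gather*}
  0\to W\Omega^i_X\xrightarrow{\,V\,}W\Omega^i_X\to\varprojlim_nZ_n\Omega^i_X\to0,\\
  0\to W\Omega^i_X\xrightarrow{\,F\,}W\Omega^i_X\to\varprojlim_nB_n\Omega^{i+1}_X\to0,
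\end{gather*}
where the transition maps are given by the Cartier operator $C$ \cite[I.3.11 and II.2.2]{Ill79}.
\end{enumerate}

Put $H=H^2(X,W\mathcal O_X)$. The \emph{domino} $U_X^{0,2}$ is the complex $d\colon U^0\to U^1$ with
\[
  U^0=H\Big/\bigcap_{n\ge0}\ker(dV^n),\qquad U^1=\bigcup_{n\ge0}F^ndH\subseteq H^2(X,W\Omega^1_X).
\]
Its \emph{$p$-exponent} is the least $m\ge0$ with $p^mU^0=0$. Its \emph{degree} is
\[
  \deg U_X^{0,2}=\lgth\ker(U^0\to U^1)-\lgth\operatorname{coker}(U^0\to U^1).
\]
In \cite{Zha26} the degree is introduced as the sum of the indices $j$ of the elementary dominoes $U_j$ of which $U_X^{0,2}$ is an iterated extension. The two definitions agree, because the displayed difference is additive and equals $j$ on $U_j$. We put $\sArt(A)=\deg U_A^{0,2}$.

\subsection{Supersingular abelian varieties}\label{sec:abelian}
For the following facts see \cite{Oda69}, \cite[II.7.1]{Ill79} and \cite[\S\S2.5 and 5.1]{BBM82}. The algebras $H^*_{\mathrm{crys}}(A/W)$, $H^*(A,\mathcal O_A)$ and $H^0(A,\Omega_A^*)$ are the exterior algebras on their degree-one parts, and all global forms are closed. The module $M$ is free of rank $2g$ and is stable under $F$ and $V=pF^{-1}$. Moreover
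\[
  \dim_kM/FM=\dim_kM/VM=g,\qquad \dim_kM/(FM+VM)=a.
\]
The map $M\to H^1(A,\mathcal O_A)$ is surjective with kernel $VM$, and $V$ induces $C$ on $VM/pM=H^0(A,\Omega^1_A)$. A principal polarization gives a perfect alternating form $\psi$ on $M$ with $\psi(Fx,Fy)=p\,\sigma\psi(x,y)$.

Supersingularity means that $M$ has pure slope $1/2$. Thus $F$ and $V$ are nilpotent on $M/pM$, and $1\le a\le g$. By the Dieudonn\'e--Manin theorem, $M$ lies in a lattice $\Lambda\subset M[1/p]$ such that
\begin{equation}\label{eq:tau}
  \tau\Lambda=\Lambda,\qquad\text{where }\tau:=p^{-1}F^2=V^{-1}F.
\end{equation}

\section{The structure of the domino}\label{sec:domino}

We now prove Theorem~\ref{thm:B}. Three lemmas describe in turn the lattice $L$, the edge map $\pi\colon N\to H=H^2(A,W\mathcal O_A)$, and the image of that map. Put $N_1=\{x\in N:\Theta x\in N\}$, so that
\[
  L=\{x\in N:\Theta^rx\in N\text{ for all }r\ge0\}\subseteq N_1 .
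\]

\begin{lemma}[The lattice]\label{lem:lattice}
We have $N_1=VM\wedge M$ and $\Theta N_1=FM\wedge M$. The module $N/L$ has finite length, and $\Theta L=L$.
\end{lemma}

\begin{proof}
Modulo $p$, the map $F$ factors as $M\twoheadrightarrow M/VM\hookrightarrow M/pM$. Hence $N_1$ is the kernel of $N\to\ext^2(M/VM)$, which is $VM\wedge M$ (compare \cite[\S2.1]{GSY25}). The second equality follows from
\begin{equation}\label{eq:theta}
  \Theta(Vm\wedge m')=m\wedge Fm'.
\end{equation}
Since $\Theta^2=\ext^2\tau$, the lattice $\ext^2\Lambda+\Theta\ext^2\Lambda$ is $\Theta$-stable by \eqref{eq:tau}. A $p$-power multiple of it lies in $N$, hence in $L$, so $N/L$ has finite length. Finally, $\lgth(N_1/L)=\lgth(\Theta N_1/\Theta L)$, and both $N_1$ and $\Theta N_1$ have colength $\binom g2$ in $N$ by \eqref{eq:wedge}. So $\Theta L\subseteq L$ have the same colength and are equal.
\end{proof}

\begin{lemma}[The edge map]\label{lem:edge}
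\leavevmode
\begin{enumerate}
\item $V$ is injective on $H$, and $\bigcap_nV^nH=0$.
\item $H=\pi(N)+VH$ and $\pi^{-1}(VH)=N_1$.
\item $\pi(x)=V\pi(\Theta x)$ for all $x\in N_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The surjection $M\to H^1(A,\mathcal O_A)$ factors through $H^1(A,W\mathcal O_A)$. Hence
\[
  0\longrightarrow H\xrightarrow{\ V\ }H\longrightarrow H^2(A,\mathcal O_A)
\]
is exact. As $V^nH$ maps to zero in $H^2(A,W_n\mathcal O_A)$, (I2) completes the proof of (1). By multiplicativity, the composite $N\to H\to H^2(A,\mathcal O_A)$ is the projection $\ext^2M\to\ext^2(M/VM)$. It is surjective with kernel $N_1$, which gives (2).

For $m\in M$ we have $F\pi(Vm)=p\,\pi(m)=FV\pi(m)$. Since $H^1(A,W\mathcal O_A)$ is torsion-free, $\pi(Vm)=V\pi(m)$. The projection formula now gives
\[
  \pi(Vm\wedge m')=V\pi(m)\cup\pi(m')=V\bigl(\pi(m)\cup F\pi(m')\bigr)=V\pi(m\wedge Fm').
\]
Every element of $N_1$ is a sum of elements $Vm\wedge m'$, so (3) follows from \eqref{eq:theta}.
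\end{proof}

\begin{lemma}[No higher differentials]\label{lem:cycles}
The kernel of $d\colon H\to H^2(A,W\Omega^1_A)$ is $\pi(N)$.
\end{lemma}

\begin{proof}
The claim is that $E_2^{0,2}=E_\infty^{0,2}$. The higher differentials leaving $(0,2)$ land in subquotients of $H^1(A,W\Omega_A^2)$ and $H^0(A,W\Omega_A^3)$, so it suffices to show that these two groups vanish. They are torsion by (I1), since $H^3_{\mathrm{crys}}(A/W)$ has pure slope $3/2$. The second is torsion-free because $W\Omega^3_A$ is.

The Cartier operator is multiplicative and is nilpotent on $H^0(A,\Omega^1_A)$. It is therefore nilpotent on $H^0(A,\Omega^i_A)$ for every $i\ge1$, and
\[
  \varprojlim_nH^0(A,Z_n\Omega^2_A)=\varprojlim_nH^0(A,B_n\Omega^3_A)=0.
\]
By (I3), both $V$ and $F$ are injective on $H^1(A,W\Omega_A^2)$. Hence so is $p=FV$, and this group vanishes too.
\end{proof}

\begin{theorem}\label{thm:domino}
We have $\ker\pi=L$, and $U_A^{0,2}$ is the surjection $d\colon H\to dH$, with kernel $\pi(N)\cong N/L$. Moreover
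\[
  \pexp(U_A^{0,2})=\min\{m\ge0:p^mN\subseteq L\},\qquad \sArt(A)=\lgth(N/L).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:edge}(1), a subgroup $P\subseteq H$ with $P\subseteq VP$ is zero. We use this twice.

\emph{Step 1: the kernel of $\pi$.}
Lemma~\ref{lem:edge}(3) gives $\pi(L)\subseteq V\pi(L)$, so $\pi(L)=0$. Conversely, let $\pi(x)=0$. Then $x\in N_1$ by Lemma~\ref{lem:edge}(2), so $V\pi(\Theta x)=0$ and $\pi(\Theta x)=0$. Thus $\ker\pi$ is $\Theta$-stable and lies in $L$.

\emph{Step 2: the two terms of the domino.}
Since $\pi(N)\cong N/L$ has finite length and $\bigcap_nV^nH=0$, there is an $n_0$ with
\begin{equation}\label{eq:n0}
  \pi(N)\cap V^{n_0}H=0.
\end{equation}
By Lemma~\ref{lem:cycles}, $dV^{n_0}$ is then injective, so $U^0=H$. From $H=\pi(N)+VH$ we get $dH=dVH$, and hence $FdH=FdVH=dH$. So $U^1=dH$, and the formula for $\sArt(A)$ follows.

\emph{Step 3: the exponent.}
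If $p^m$ kills $\pi(N)$, then $p^mH=V(p^mH)$ by Lemma~\ref{lem:edge}(2), so $p^m$ kills $H$. The converse is clear.
\end{proof}

\section{Bounds on the $p$-exponent and $\sArt$}\label{sec:bounds}

From here on the argument concerns only lattices. Put $e=\pexp(U_A^{0,2})$. By Theorem~\ref{thm:domino}, for $m\ge0$,
\begin{equation}\label{eq:e}
  e\le m\quad\Longleftrightarrow\quad p^m\Theta^rN\subseteq N\ \text{ for all }r\ge0.
\end{equation}

\subsection{A lower bound for the $p$-exponent}

\begin{theorem}\label{thm:e-lower}
We have $e\ge\lceil(g-1)/a\rceil$.
\end{theorem}

\begin{proof}
Let $\bar F$ be the map induced by $F$ on $M/pM$. Its image $FM/pM$ has dimension $g$ and meets its kernel $VM/pM$ in dimension $a$. Hence $\bar F^r$ has rank at least $g-(r-1)a$ for $r\ge1$. For $r=\lceil(g-1)/a\rceil$ this rank is at least $2$, so $p^r\Theta^r=\ext^2F^r$ is nonzero on $N/pN$. Thus $p^{r-1}\Theta^rN\not\subseteq N$, and $e\ge r$ by \eqref{eq:e}.
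\end{proof}

\subsection{An upper bound for the $p$-exponent}

A \emph{monomial} is an operator $T=p^uF^r$ on $M[1/p]$ with $u,r\in\mathbb Z$, and its \emph{degree} is $2u+r$. The monomials form a commutative group. Both $F$ and $V$ have degree one, and the monomials of degree zero are the powers of $\tau$.

\begin{lemma}[Monomials of large degree]\label{lem:monomials}
Let $T$ be a monomial of degree $i\ge0$.
\begin{enumerate}
\item If $i\ge g-a$, then $TM\subseteq M$.
\item If $i\ge\max(g-a-1,\,g-3)$, then $(M+TM)/M$ has length at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the filtration.}
Let $S_j$ be the sum of the lattices $T'M$ over all monomials $T'$ of degree $j$. Then $S_0=\sum_{n\in\mathbb Z}\tau^nM$ is a lattice by \eqref{eq:tau}, and a monomial of degree $l$ maps $S_j$ onto $S_{j+l}$. Since $FM\subseteq M$, we have $S_{j+1}=FS_j\subseteq S_j$. The quotient $S_j/S_{j+1}$ is killed by $p$, and its dimension is the valuation $g$ of $\det F$. For a lattice $P\subseteq S_0$, put
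\[
  \gr^jP=(P\cap S_j)/(P\cap S_{j+1})\subseteq S_j/S_{j+1}\qquad(j\ge0).
\]

\emph{Step 2: the count.}
Put $M^+=M+\tau M$, and let $s_j$ and $s_j^+$ be the dimensions of $\gr^jM$ and $\gr^jM^+$. We have $VM^+=VM+FM\subseteq M$. Hence $V$ embeds $\gr^jM^+$ in $\gr^{j+1}M$, and $M^+/M$ has the same length as $(VM+FM)/VM$. Therefore
\begin{equation}\label{eq:count}
  s_j\le s_j^+\le s_{j+1},\qquad \sum_{j\ge0}(s_j^+-s_j)=\lgth(M^+/M)=g-a .
\end{equation}
Suppose that $s_j^+=s_j$. Then $\gr^jM$ is stable under $\tau$, and so also under $\tau^{-1}$, by dimension. It contains the image of $F^jM$, hence that of $\sum_n\tau^nF^jM=S_j$. So $s_j=g$.

By \eqref{eq:count}, the sequence $s_j$ thus increases strictly until it reaches $g$, and at most $g-a$ of its terms are less than $g$. In particular $s_j=g$ for $j\ge g-a$. Since
\begin{equation}\label{eq:tail}
  \lgth\bigl((M+S_i)/M\bigr)=\sum_{j\ge i}(g-s_j),
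\end{equation}
we get $S_{g-a}\subseteq M$. This proves (1).

\emph{Step 3: the boundary case.}
In (2) we have $S_{i+1}\subseteq M$. Put $Q=(M+TM)/M$. Since $T(M\cap S_1)\subseteq S_{i+1}$, the map $T$ induces a surjection $\gr^0M\to Q$. Since $TM\subseteq S_i$, the module $Q$ lies in $(M+S_i)/M$. By \eqref{eq:tail},
\[
  \lgth Q\le\min(s_0,\ g-s_i).
\]
If $\lgth Q\ge2$, then $s_0\ge2$ and $s_i\le g-2$. Strict growth then gives $s_i\ge s_0+i\ge g-1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:e-upper}
We have $e\le g-a+1$ and $e\le\max(g-a,\,g-2)$. In particular, $e=g-1$ if $a=1$, and $e\le g-2$ if $a\ge2$.
\end{theorem}

\begin{proof}
Let $m$ be either of the two bounds, and let $r\ge0$. We check \eqref{eq:e}. For $T=p^uF^r$ we have $\ext^2T=p^{\deg T}\Theta^r$.

If $m-r$ is even, then $p^m\Theta^r=\ext^2T$ for a monomial $T$ of degree $m\ge g-a$. This operator preserves $N$ by Lemma~\ref{lem:monomials}(1).

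If $m-r$ is odd, then $p^m\Theta^r=p\ext^2T$ for a monomial $T$ of degree $m-1$. Apply part~(1) of the lemma for the first bound and part~(2) for the second. In both cases $TM\subseteq M+Wz$ for some $z$ with $pz\in M$. Hence
\[
  p^m\Theta^rN\subseteq p\,(N+M\wedge Wz)\subseteq N .
\]

This proves both bounds. When $a=1$, Theorem~\ref{thm:e-lower} supplies the inequality $e\ge g-1$.
\end{proof}

\subsection{A lower bound for $\sArt$}

\begin{theorem}\label{thm:s-lower}
We have $\sArt(A)\ge g(g-1)-\binom a2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lattice}, the lattice $L=\Theta L$ lies in both $VM\wedge M$ and $FM\wedge M$. By \eqref{eq:wedge}, each of these has colength $\binom g2$ in $N$, and their sum has colength $\binom a2$. Their intersection therefore has colength $2\binom g2-\binom a2$.
\end{proof}

\subsection{An upper bound for $\sArt$}

\begin{theorem}\label{thm:s-upper}
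If $A$ is principally polarized, then $2\sArt(A)\le e\,g(2g-1)$.
\end{theorem}

\begin{proof}
The form $\langle x_1\wedge x_2,y_1\wedge y_2\rangle=\det(\psi(x_i,y_j))$ is perfect on $N$ and satisfies $\langle\Theta x,\Theta y\rangle=\sigma\langle x,y\rangle$. Let $L^\vee\supseteq N$ be the dual lattice of $L$. Then $\lgth(L^\vee/N)=\lgth(N/L)$, and $L^\vee$ is $\Theta$-stable because $\Theta L=L$. Dualizing $p^eN\subseteq L$ gives $p^eL^\vee\subseteq N$. By the maximality of $L$, it follows that $p^eL^\vee\subseteq L$. Hence
\[
  2\sArt(A)=\lgth(L^\vee/L)\le e\operatorname{rank}N=e\,g(2g-1).\qedhere
\]
\end{proof}

Substituting the bounds of Theorem~\ref{thm:e-upper} for $e$ completes the proof of Theorem~\ref{thm:A}. No step required $p$ to be odd.

\begin{remark}[Dropping the polarization]\label{rem:unpolarized}
The inequality $\sArt(A)\le(2g-1)\binom g2$ holds for every supersingular $A$. In the notation of the proof of Lemma~\ref{lem:monomials}, let $\delta\ge0$ be least with $S_\delta\subseteq M$. Then $s_0<\dots<s_{\delta-1}<g$, and a comparison of determinants shows that $\ext^2S_\delta$ has colength $(2g-1)\sum_{j<\delta}s_j$ in $N$.

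Suppose that $\delta\ge1$ and $s_{\delta-1}=g-1$. Then $M\cap S_{\delta-1}$ has colength one in $S_{\delta-1}$, so $p\ext^2S_{\delta-1}\subseteq N$. The operator $\Theta$ exchanges this lattice with $\ext^2S_\delta$. Thus $\ext^2S_\delta\subseteq L$, and the claim follows from $\sum_{j<\delta}s_j\le\binom g2$.

Otherwise $\sum_{j<\delta}s_j\le\binom{g-1}2$. The lattice $S_\delta\wedge S_{\delta+1}$ is $\Theta$-stable and has colength $\binom g2$ in $\ext^2S_\delta$. Hence $\sArt(A)\le(2g-1)\binom{g-1}2+\binom g2\le(2g-1)\binom g2$.
\end{remark}

\appendix
\section{Brauer groups}

The question in \cite{GSY25} concerns the Brauer group. For completeness we check that its exponent is the one bounded above. Zhang deduces this from the syntomic realization of a domino \cite[Appendix~A]{Zha26}; it also follows from Lemma~\ref{lem:edge}. This appendix is not used in the proof of Theorem~\ref{thm:A}.

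By \cite[Proposition~1.5 and Corollary~1.7]{GSY25}, the quotient of $\operatorname{Br}(A)$ by its maximal divisible subgroup is $N/(\Theta-1)N_1$. For supersingular $A$ the divisible subgroup is zero, since the Picard number equals the second Betti number.

\begin{proposition}
The group $N/(\Theta-1)N_1$ is killed by $p^m$ if and only if $m\ge e$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:domino}, it suffices to show that $L$ is the largest $W$-submodule of $N$ contained in $(\Theta-1)N_1$. As $\Theta$ is a $\sigma$-linear automorphism of $L$ and $k$ is algebraically closed, Lang's theorem gives $L=(\Theta-1)L\subseteq(\Theta-1)N_1$.

Conversely, suppose that $Wy\subseteq(\Theta-1)N_1$. Take $n_0$ as in \eqref{eq:n0} and let $j>n_0$. For $x\in N_1$, Lemma~\ref{lem:edge}(3) gives $\pi(\Theta x-x)=(1-V)\pi(\Theta x)$. Applying $1+V+\dots+V^{j-1}$, we find that
\[
  \sum_{n=0}^{j-1}\sigma^{-n}(\lambda)\,V^n\pi(y)\in\pi(N)+V^jH\qquad\text{for all }\lambda\in W.
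\]
The automorphisms $\sigma^{-n}$ of $k$ are distinct, hence linearly independent. So there are $\lambda_1,\dots,\lambda_j\in W$ for which the matrix $(\sigma^{-n}(\lambda_l))$ is invertible over $W$. It follows that $V^{n_0}\pi(y)\in\pi(N)+V^jH$, and then $V^{n_0}\pi(y)\in V^jH$ by \eqref{eq:n0}. As $j$ is arbitrary, $\pi(y)=0$, that is, $y\in L$.
\end{proof}

\end{document}
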